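\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Gautschi--Leopardi inequalities]{The Gautschi--Leopardi Inequalities:\\
Scaled Jacobi Polynomials and Their Largest Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gautschi and Leopardi considered two monotonicity properties of Jacobi polynomials with respect to the degree. They conjectured that each holds in all degrees once it holds in degree one. The first concerns $n\theta_n$, where $\cos\theta_n$ is the largest zero of $P_n^{(\alpha,\beta)}$. We prove that this sequence is strictly increasing if and only if $\theta_1<2\theta_2$ and $\alpha+\beta\ge-1$.

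The second concerns $P_n^{(\alpha,\beta)}(\cos(\theta/n))/P_n^{(\alpha,\beta)}(1)$. On $0<\theta<\theta_1$ we prove the conjecture for all $\alpha,\beta>-1$. On $0<\theta<\pi$ we prove it whenever $\beta\le\alpha$, and show that it is false without a restriction on the parameters. In the two families arising from spheres, the exact ranges on $(0,\pi)$ are $\alpha>-1/2$ for $\beta=\alpha$ and $\alpha\ge(\sqrt{17}-3)/4$ for $\beta=\alpha-1$.
\end{abstract}
\maketitle

\section{Introduction}
For $\alpha,\beta>-1$, the scaled Jacobi polynomials are
\begin{equation}\label{eq:yn}
 y_n(\theta)=\frac{P_n^{(\alpha,\beta)}(\cos(\theta/n))}{P_n^{(\alpha,\beta)}(1)},
 \qquad n\ge1.
\end{equation}
The first positive zero of $y_n$ is $\tau_n=n\theta_n$, where $\cos\theta_n$ is the largest zero of $P_n^{(\alpha,\beta)}$ and $0<\theta_n<\pi$. By the Mehler--Heine formula \cite[Section~8.1]{Szego}, $y_n$ tends to a normalized Bessel function and $\tau_n$ tends to its first zero. Motivated by approximation and cubature on spheres, Gautschi and Leopardi~\cite{GL} asked when these limits are approached monotonically, that is, when
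\begin{align}
 \tau_n&<\tau_{n+1},\label{eq:zeros}\\
 y_n(\theta)&<y_{n+1}(\theta).\label{eq:values}
\end{align}
The second inequality is considered on $0<\theta<\tau_1$ and on $0<\theta<\pi$. On numerical evidence they conjectured that validity for $n=1$ implies validity for every $n$. They gave particular attention to $\beta=\alpha-1$ and $\beta=\alpha$.

\paragraph{Largest zeros.}
Gautschi~\cite{G2008} found that the region conjectured for \eqref{eq:zeros} is slightly too large: a narrow lens in the square $-1<\alpha<-1/2$, $-1/2<\beta<0$ has to be deleted. He formulated related conjectures for the other zeros in~\cite{G2009}. Lun and Rafaeli~\cite{LR} used Sturm's theorem to establish inequalities of this kind in parts of the parameter plane. Theorem~\ref{thm:zeros} gives the exact region for \eqref{eq:zeros}. The only condition needed besides the case $n=1$ is $\alpha+\beta\ge-1$.

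\paragraph{Scaled polynomials.}
Koumandos~\cite{Koumandos} proved \eqref{eq:values} on $(0,\pi)$ for the three pairs $(\alpha,\beta)=(\frac12,\frac12)$, $(\frac12,-\frac12)$, $(-\frac12,\frac12)$, where the polynomials are elementary trigonometric quotients. Theorem~\ref{thm:short} proves the conjecture on $(0,\tau_1)$ for all parameters, and extends the $n$th inequality to $(0,\tau_n)$. Theorem~\ref{thm:long} proves the conjecture on $(0,\pi)$ for all $\beta\le\alpha$, which includes both special families. For $\beta>\alpha$ the case $n=1$ does not decide the inequality on $(0,\pi)$; see Proposition~\ref{prop:failure}. We do not determine the exact region of validity there.

\paragraph{The method.}
We treat the degree as a real variable and determine the sign of the derivative with respect to it. Up to the first zero this rests on a Wronskian identity of the classical Sturm type \cite[Sections~1.82 and~6.3]{Szego}. Past that zero the Green kernel is no longer positive. It has at most one change of sign, however, and we control it by two explicit solutions of the inhomogeneous equation. Arguments from a single sign change are standard in total positivity~\cite{Karlin}. For the related monotonicity of relative extrema in the ultraspherical case, see Sz\'asz~\cite{Szasz}.

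We first set up the differential equation and a comparison criterion. Section~\ref{sec:short} verifies the criterion under the exact condition coming from $n=1$, and Section~\ref{sec:zeros} deduces the result on zeros. Section~\ref{sec:long} treats the interval $(0,\pi)$.

Throughout, we write
\[
 a=\alpha+\tfrac12,\qquad b=\beta+\tfrac12,\qquad
 s=a+b=\alpha+\beta+1,\qquad \Delta=s^2+s+4b.
\]
When $b<0$ we put $c=-b$, so that $0<c<1/2$ and $a=s+c$.

\subsection{Continuous degree and a comparison criterion}
For real $\nu\ge2$, put $h=1/\nu$ and $x=h\theta/2$, and define
\begin{equation}\label{eq:y}
 y(\theta)=y(\theta;h)={}_2F_1(-\nu,\nu+s;\alpha+1;\sin^2x),
 \qquad |x|<\pi/2.
\end{equation}
This function is even in $\theta$, analytic in $(\theta,h)$, and equal to $y_n$ at $\nu=n$. The Jacobi equation reads
\begin{equation}\label{eq:ode}
 Ly:=y''+py'+\lambda y=0,\qquad
 p=h(a\cot x-b\tan x),\qquad \lambda=1+sh.
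\end{equation}
Here $p=w'/w$ for $w=(2h^{-1}\sin x)^{2a}(\cos x)^{2b}$. Since $2a>-1$, the weight is integrable at zero, and $wY'$ vanishes there for every even analytic $Y$.

Put $q=\tan^2x$ and define $u(q)$, $v(q)$ and $\chi$ by
\begin{equation}\label{eq:uv}
 -\frac{d}{dx}(x\cot x)=u\sin2x,\qquad
 \frac{d}{dx}(x\tan x)=v\sin2x,\qquad
 \chi=(au+bv)\sin2x.
\end{equation}
At fixed $\theta$ we have $\partial_hp=-\chi$. Thus $z=\partial_hy$ satisfies
\begin{equation}\label{eq:z}
 Lz=\chi y'-sy,\qquad z(0)=0.
\end{equation}
Multiplying by $wy$ and integrating, we obtain
\begin{equation}\label{eq:J}
 w(yz'-zy')=-J,\qquad J(\theta)=\int_0^\theta w\,(sy^2-\chi yy')\,dt.
\end{equation}
Since $h$ decreases as the degree increases, our aim is to prove $z<0$.

\begin{lemma}\label{lem:uv}
For $q\ge0$, the function $u$ is increasing and strictly concave, $v$ is increasing and convex, and
\begin{equation}\label{eq:uv-bound}
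 0<v-u\le2(1+q)u.
\end{equation}
Moreover,
\[
 u(0)=\tfrac13,\quad u'(0)=\tfrac4{15},\quad u'(1)=1-\tfrac\pi4,\quad
 v(0)=1,\quad v'(1)=1+\tfrac\pi4,\quad v(1)-u(1)=2.
\]
\end{lemma}
\begin{proof}
Let $I=x/\tan x=\int_0^1(1+q\xi^2)^{-1}d\xi$. Then
\[
 u=\frac{(1+q)((1+q)I-1)}{2q}
  =\frac{1+q}2\int_0^1\frac{1-\xi^2}{1+q\xi^2}\,d\xi,
 \qquad v=\frac{1+q}2\bigl(1+(1+q)I\bigr).
\]
Hence $v>u>0$, and $u'=\frac12\int_0^1(1-\xi^2)^2(1+q\xi^2)^{-2}d\xi$ is positive and strictly decreasing. Each function $(1+q)^2/(1+q\xi^2)$ is increasing and convex in $q$, so $v$ is also. The upper bound in \eqref{eq:uv-bound} is equivalent to $I\ge3/(3+q)$, which follows from Jensen's inequality. The special values follow by elementary integration.
\end{proof}

Define
\begin{equation}\label{eq:k}
 k(x)=\frac{\int_0^x(\sin\xi)^{2a}(\cos\xi)^{2b}\,d\xi}{(\sin x)^{2a}(\cos x)^{2b}}
 =\frac{\sin2x}{2(1+2a)}\,{}_2F_1(1,s+1;\alpha+2;\sin^2x).
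\end{equation}
The second expression is the usual series for the incomplete beta function \cite[Section~8.17]{DLMF}.

\begin{lemma}[Comparison up to the first zero]\label{lem:criterion}
Suppose that $s\ge0$ and
\begin{equation}\label{eq:criterion}
 8s\,k(x)+\chi(x)>0\qquad(0<x\le\theta_2/2).
\end{equation}
For every $\nu\ge2$, the function $y$ has a first positive zero $\tau$, and $z<0$ on $(0,\tau]$. Moreover, $\tau$ is strictly increasing in $\nu$.
\end{lemma}
\begin{proof}
In the variable $2x$, equation \eqref{eq:ode} depends on $\nu$ only through the eigenvalue $\nu(\nu+s)$, which increases with $\nu$. Sturm comparison with $\nu=2$ shows that $\tau$ exists and $h\tau\le\theta_2$. The equation $(wy')'=-\lambda wy$ gives $y'<0$ on $(0,\tau]$.

Let $W(\theta)=\int_0^\theta w\,dt=2wk/h$. Integration by parts in \eqref{eq:J} gives
\[
 J=sy^2W+\int_0^\theta(-yy')\,w\Bigl(\frac{4sk}{h}+\chi\Bigr)dt.
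\]
As $h\le1/2$, this is positive on $(0,\tau]$. Therefore $z/y$ decreases from zero on $(0,\tau)$, and $z(\tau)=J/(wy')<0$. The zero $\tau$ is simple, so $d\tau/dh=-z(\tau)/y'(\tau)<0$.
\end{proof}

\section{The inequality up to the first zero}\label{sec:short}
Put
\[
 \ell(r)=4(\alpha+2)s\,r+\Delta\,(1-r),\qquad
 r_1=\sqrt{\frac{\beta+1}{s+1}}.
\]

\begin{theorem}\label{thm:short}
For $\alpha,\beta>-1$, the following assertions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y_1<y_2$ on $(0,\tau_1)$.
\item $s\ge0$, $\ell(r_1)\ge0$, and $(\alpha,\beta)\ne(-\frac12,-\frac12)$.
\item $y_n<y_{n+1}$ on $(0,\tau_n)$ for every $n\ge1$.
\end{enumerate}
When they hold, $\tau_1\le\tau_2<\tau_3<\cdots$. In particular, \eqref{eq:values} then holds on $(0,\tau_1)$ for every $n$.
\end{theorem}

The first comparison is explicit. With $r=\cos(\theta/2)$,
\[
 y_1=1-\frac{(s+1)(1-r^2)}{\alpha+1},\qquad
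 y_2=1-\frac{(s+2)(1-r)}{\alpha+1}
 +\frac{(s+2)(s+3)(1-r)^2}{4(\alpha+1)(\alpha+2)}.
\]
Thus $r_1=\cos(\tau_1/2)$ and
\begin{equation}\label{eq:first}
 y_2-y_1=\frac{(1-r)\,\ell(r)}{4(\alpha+1)(\alpha+2)}.
\end{equation}
The affine function $\ell$ vanishes identically only when $a=b=0$. The next two lemmas pass from condition (ii) to \eqref{eq:criterion} in the case $b<0$.

\begin{lemma}\label{lem:s0}
If $b=-c<0$, $s\ge0$ and $\ell(r_1)\ge0$, then $s>s_0:=c/(4-6c)$.
\end{lemma}
\begin{proof}
The inequality $\ell(r_1)\ge0$ reads
\[
 r_1(3s^2+5s+4cs+4c)\ge4c-s-s^2,\qquad r_1^2=\frac{1-2c}{2(1+s)}.
\]
Suppose that $s\le s_0$. Since $s_0\le c$, we have
\begin{gather*}
 3s^2+5s+4cs+4c\le(1+s)(4c+5s)\le(1+s)(21-24c)s_0,\\
 4c-s-s^2\ge4c-(1+c)s_0=(15-25c)s_0>0.
\end{gather*}
Squaring gives $(1-2c)(1+c)(21-24c)^2\ge2(15-25c)^2$. But
\[
 2(15-25c)^2-(1-2c)(1+c)(21-24c)^2
 =(9-51c+98c^2)+18c^2(5-8c)^2,
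\]
and the first quadratic on the right has negative discriminant. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:verify}
If $b=-c<0$ and $s\ge s_0$, then \eqref{eq:criterion} holds.
\end{lemma}
\begin{proof}
Put $A=1+2a=1+2s+2c$. Solving the quadratic equation for $\theta_2$ gives
\[
 \cos^2\frac{\theta_2}2
 =\frac1{s+3}\left(\beta+2+\sqrt{\frac{(\alpha+2)(\beta+2)}{s+2}}\right)
 \ge\frac{\beta+3}{s+3},
\]
because $(\alpha+2)(\beta+2)=s+2+(\alpha+1)(\beta+1)$. Consequently $x\le\theta_2/2$ implies
\begin{equation}\label{eq:q2}
 q\le q_2:=\frac{A}{5-2c}.
\end{equation}
Let $F$ be the hypergeometric factor in \eqref{eq:k}. After division by $\sin2x$, the desired inequality becomes
\begin{equation}\label{eq:E}
 E:=s\Bigl(\frac{4F}A+u\Bigr)-c\,(v-u)>0.
\end{equation}

Suppose first that $q\ge1$. Then \eqref{eq:q2} gives $s\ge2q-1\ge1$, and hence $4sF/A\ge1$. By \eqref{eq:uv-bound},
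\[
 E\ge1+(2q-1)u-(1+q)u=1-(2-q)u.
\]
This is positive, since $u\le\frac13+\frac4{15}q<1$ for $q\le2$.

Now suppose that $q\le1$. Since $(s+1+j)/(\alpha+2+j)\ge(1+j)/(2+j)$ for $j\ge0$, termwise comparison gives
\[
 F\ge{}_2F_1\Bigl(1,1;2;\frac q{1+q}\Bigr)
 =\frac{(1+q)\log(1+q)}q\ge\frac{2(1+q)}{2+q}\ge1+\frac q3.
\]
Lemma~\ref{lem:uv} gives $u\ge\frac13+\frac q5$ and, by convexity, $v-u\le\frac23(1+2q)$. Thus
\[
 E\ge E_0(q):=s\Bigl(\frac4A\Bigl(1+\frac q3\Bigr)+\frac13+\frac q5\Bigr)
 -\frac{2c}3(1+2q).
\]
The quotient $E_0(q)/(1+2q)$ is decreasing on $[0,\infty)$, so it suffices to prove $E_0(q_2)>0$. Using $q_2\ge A/5\ge1/5$ in the positive terms, we get
\begin{equation}\label{eq:E0}
 E_0(q_2)\ge s\Bigl(\frac4A+\frac{16}{25}\Bigr)
 -\frac{2c}3\Bigl(1+\frac{2A}{5-2c}\Bigr).
\end{equation}
For fixed $c$, the derivative of the right-hand side in $s$ is at least $\frac{16}{25}-\frac13>0$. We may therefore take $s=s_0$.

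In that case $A(4-6c)=4P$, where $P=1+c-3c^2>0$. The right-hand side of \eqref{eq:E0}, divided by $s_0$, equals
\[
 (4-6c)\Bigl(\frac1P-\frac23\Bigr)+\frac{16}{25}-\frac{16P}{3(5-2c)}.
\]
We have $1/P\ge2-P$, and $5/(5-2c)\le1+c/2$ for $0\le c\le1/2$. The last expression is therefore at least
\[
 \frac{68}{75}-\frac{38}5c+\frac{62}3c^2-\frac{82}5c^3
 =\frac{59-82c}5\Bigl(c-\frac{27}{100}\Bigr)^2
 +\frac{6967-4866c+1600c^2}{150000},
\]
which is positive for $0\le c\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By \eqref{eq:first}, assertion (i) says that $\ell>0$ on $(r_1,1)$. This is equivalent to (ii), and (iii) contains (i).

Assume (ii). If $b\ge0$, then $\chi=(su+b(v-u))\sin2x>0$, since $s$ and $b$ do not both vanish. If $b<0$, apply Lemmas~\ref{lem:s0} and~\ref{lem:verify}. In both cases \eqref{eq:criterion} holds. Lemma~\ref{lem:criterion} now gives $\tau_2<\tau_3<\cdots$. If $n\ge2$ and $0<\theta<\tau_n$, then $\theta$ precedes the first zero of $y$ for all $\nu\ge n$. Hence $y(\theta)$ is strictly increasing in $\nu\ge n$. Together with (i), this proves (iii). Finally, (i) implies $\tau_1\le\tau_2$.
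\end{proof}

\section{The largest zeros}\label{sec:zeros}

\begin{theorem}[Exact region for the zeros]\label{thm:zeros}
Let $\alpha,\beta>-1$. The inequality $n\theta_n<(n+1)\theta_{n+1}$ holds for every $n\ge1$ if and only if it holds for $n=1$ and $\alpha+\beta\ge-1$. Equivalently, $s\ge0$ and $\ell(r_1)>0$.
\end{theorem}
\begin{proof}
Let $s\ge0$. If $\tau_1<\tau_2$, then $y_2(\tau_1)>0$, so $\ell(r_1)>0$ by \eqref{eq:first}. Conversely, if $\ell(r_1)>0$, then $y_2>y_1\ge0$ on $(0,\tau_1]$, so $\tau_1<\tau_2$. In this case Theorem~\ref{thm:short} supplies all the remaining inequalities.

It remains to exclude $s<0$. Formula \eqref{eq:y} can be written
\[
 y(\theta;h)=\sum_{m\ge0}\frac{(-1)^m}{m!\,(\alpha+1)_m}
 \Bigl(\frac{\sin(h\theta/2)}h\Bigr)^{2m}
 \prod_{j=0}^{m-1}(1-jh)\bigl(1+(s+j)h\bigr).
\]
By the ratio test, the series converges uniformly for bounded complex $\theta$ and sufficiently small complex $h$. At $h=0$ it equals ${}_0F_1(;\alpha+1;-\theta^2/4)$, whose first positive zero is simple. Thus $\tau$ is analytic at $h=0$. Identity \eqref{eq:J} remains valid there, with $w=\theta^{2a}$ and $\chi=0$. It gives
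\[
 \frac{d\tau}{dh}\Big|_{h=0}
 =-\frac{s}{w(\tau)y'(\tau)^2}\int_0^\tau wy^2\,dt.
\]
If $s<0$, this is positive, and $\tau_n>\tau_{n+1}$ for all large $n$.
\end{proof}

\section{The inequality beyond the first zero}\label{sec:long}

\begin{theorem}\label{thm:long}
For $\alpha\ge\beta>-1$, the following assertions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y_1<y_2$ on $(0,\pi)$.
\item $s\ge0$, $\Delta\ge0$, and $(\alpha,\beta)\ne(-\frac12,-\frac12)$.
\item $y_n<y_{n+1}$ on $(0,\pi)$ for every $n\ge1$.
\end{enumerate}
\end{theorem}

In the two lemmas below we assume $\alpha\ge\beta$, condition (ii), and $\nu\ge2$. Thus $x\le\pi/4$ for $\theta\le\pi$. If $b=-c<0$, the inequalities $\Delta\ge0$ and $c<1/2$ give
\begin{equation}\label{eq:c-bounds}
 c\le\frac{s(s+1)}4,\qquad c\le\frac12\min(s,1).
\end{equation}

\begin{lemma}\label{lem:slope}
We have $y'<0$ on $(0,\pi)$. If $b=-c<0$ and $\tau<\theta<\pi$, then
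\begin{equation}\label{eq:mu}
 \mu:=\frac{y'(\theta)}{2\lambda y(\theta)}\ge\frac{s+2c}{s+3}.
\end{equation}
\end{lemma}
\begin{proof}
The function $Y=-y'$ is positive near zero and satisfies $(L+p')Y=0$. Put $\phi=h\theta$, so that $p=h(a-b+s\cos\phi)/\sin\phi$. A direct calculation gives
\[
 (L+p')\sin\theta
 =h^2(a-b)\frac d{d\phi}\frac{\sin\nu\phi}{\sin\phi}
 +h^2s\,\frac{\nu\sin\phi\cos((\nu-1)\phi)-\sin\nu\phi}{\sin^2\phi}.
\]
On $0<\phi<\pi/\nu$, the quotient $\sin\nu\phi/\sin\phi$ is decreasing. The last numerator vanishes at zero and has derivative $\nu(2-\nu)\sin\phi\sin((\nu-1)\phi)\le0$. Hence $(L+p')\sin\theta\le0$ on $(0,\pi)$. If $Y$ had a first zero $t_1<\pi$, Green's identity would give the contradiction
\[
 0<-w(t_1)Y'(t_1)\sin t_1=\int_0^{t_1}wY\,(L+p')\sin t\,dt\le0.
\]

Now let $b=-c<0$. The function $Z=\sqrt w\,Y$ satisfies $Z''+QZ=0$, with
\[
 Q=\Bigl(1+\frac{sh}2\Bigr)^2
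 -\frac{h^2}4\Bigl(\frac{a(a+1)}{\sin^2x}+\frac{b(b+1)}{\cos^2x}\Bigr).
\]
Since $b(b+1)<0$ and $1-x\cot x\le\sin^2x$, for $0<\theta<2\pi$ we have
\begin{align*}
 \partial_hQ
 &=s+\frac{s^2h}2-\frac h2\Bigl(a(a+1)\frac{1-x\cot x}{\sin^2x}
 +b(b+1)\frac{1+x\tan x}{\cos^2x}\Bigr)\\
 &\ge s-\frac h2(2sc+c^2+s+c)>0,
\end{align*}
by \eqref{eq:c-bounds}. Near zero, $Z$ is a constant multiple of $\theta^{a+1}(1+O(\theta^2))$, so Sturm comparison with $h=1/2$ applies. Thus $y'$ has no zero before the first positive zero of $y_2'$, which is
\[
 \theta_*=\pi+2\arcsin\frac{a-b}{s+3}\ge\pi+\frac{2(s+2c)}{s+3}.
\]
On $(\tau,\theta_*)$ the quotient $m=y'/y$ is positive. Since $p>0$, it satisfies $m'=-\lambda-pm-m^2\le-\lambda$. Hence $m(\theta)\ge\lambda(\theta_*-\theta)$, which proves \eqref{eq:mu}.
\end{proof}

Fix $\theta$ with $\tau<\theta<\pi$, and put $X=h\theta/2$. The number $\mu$ in \eqref{eq:mu} is positive for either sign of $b$. Let $g$ solve $Lg=0$ with $g(\theta)=0$ and $g'(\theta)=-1$. For a function $f$ of $x=ht/2$, define
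\begin{equation}\label{eq:Phi}
 \Phi(f)=\frac1{w(\theta)y(\theta)}\int_0^\theta w(t)g(t)y'(t)f(ht/2)\,dt.
\end{equation}
If $Y$ is even and analytic, $Y(0)=0$, and $LY=fy'$, then Green's identity gives
\begin{equation}\label{eq:Green}
 \Phi(f)=Y(\theta)/y(\theta).
\end{equation}
There is no boundary term at zero, because $wg'$ is bounded and $twg\to0$ as $t\downarrow0$.

The kernel in \eqref{eq:Phi} has the sign of $g$, which is positive just to the left of $\theta$. Since $y$ has only one zero in $(0,\theta]$, Sturm separation shows that $g$ has at most one zero $t_0$ in $(0,\theta)$. Put $t_0=0$ if there is none. Multiplication of the kernel by $\rho(ht/2)-\rho(ht_0/2)$ removes its sign change whenever $\rho$ is nondecreasing. Thus
\begin{equation}\label{eq:crossing}
 \Phi(\rho\sin2x)\ge\rho(ht_0/2)\,\Phi(\sin2x),
\end{equation}
with strict inequality if $\rho$ is strictly increasing.

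\begin{lemma}[Three evaluations]\label{lem:evaluations}
Put $M=1+h^2(s^2-1)/(4\lambda)>0$. Then
\begin{equation}\label{eq:eval0}
 \frac{z(\theta)}{y(\theta)}=s\theta\mu+\Bigl(1-\frac{sh}{2\lambda}\Bigr)\Phi(\chi),
\end{equation}
\begin{equation}\label{eq:eval1}
 M\Phi(\sin2x)+\frac{h^2(a-b)}{4\lambda}\Phi(\chi)
 =\frac{\sin^2X}h+\frac\mu2\bigl((s+1)\sin2X+2(a-b)X\bigr),
\end{equation}
and
\begin{multline}\label{eq:eval2}
 2\Phi(\tan x)+\frac{h^2(1-4b^2)}{4\lambda}\Phi(\tan x\sec^2x)
 +\frac{sh^2}{2\lambda}\Phi(\chi)\\
 =-\frac2h\log\cos X+\mu\bigl((1-2b)\tan X+2sX\bigr).
\end{multline}
\end{lemma}
\begin{proof}
For arbitrary functions $\zeta$ and $\kappa$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:ansatz}
 L(\zeta y'+\kappa y)
 =\bigl(\zeta''-(p\zeta)'+2\kappa'\bigr)y'
 +\bigl(\kappa''+p\kappa'-2\lambda\zeta'\bigr)y.
\end{equation}
For $\zeta=x$, $\sin2x$ and $\tan x$, the expression $\zeta''-(p\zeta)'$ equals respectively
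\[
 \tfrac12h^2\chi,\qquad h^2(s-1)\sin2x,\qquad
 \tfrac12h^2(1+2b)\tan x\sec^2x.
\]
In particular $L(ty')=h\chi y'-2\lambda y$. Together with \eqref{eq:z}, this shows that $Y=z-sty'/(2\lambda)$ satisfies $LY=(1-sh/(2\lambda))\chi y'$. Now \eqref{eq:Green} gives \eqref{eq:eval0}.

Next take the two pairs
\begin{align*}
 \kappa&=h^{-1}\sin^2x,&
 2\lambda\zeta&=\tfrac12(s+1)\sin2x+(a-b)x,\\
 \kappa&=-2h^{-1}\log\cos x,&
 2\lambda\zeta&=(1-2b)\tan x+2sx.
\end{align*}
In each case the coefficient of $y$ in \eqref{eq:ansatz} vanishes. Applying \eqref{eq:Green} to $Y=\zeta y'+\kappa y$ gives \eqref{eq:eval1} and \eqref{eq:eval2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By \eqref{eq:first}, assertion (i) says that $\ell>0$ on $(0,1)$, which is (ii). Also (iii) contains (i). It remains to assume (ii) and prove $z<0$ on $(0,\pi)$ for every $\nu\ge2$. Condition (ii) of Theorem~\ref{thm:short} holds, so its proof gives $z<0$ on $(0,\tau]$.

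Let $\tau<\theta<\pi$. Since $y(\theta)<0$, we must show that \eqref{eq:eval0} is positive. This is immediate if $\Phi(\chi)>0$. We therefore assume $\Phi(\chi)\le0$. As $a\ge b$, equation \eqref{eq:eval1} gives
\begin{equation}\label{eq:sin-lower}
 \Phi(\sin2x)\ge\frac{\sin^2X}{hM}>0.
\end{equation}
By \eqref{eq:crossing}, we then have $\Phi(\rho\sin2x)\ge0$ for every nonnegative nondecreasing $\rho$, with strict inequality if $\rho$ is strictly increasing. If $b\ge0$, the choice $\rho=au+bv$ contradicts $\Phi(\chi)\le0$.

Hence $b=-c<0$. By Lemma~\ref{lem:uv} and \eqref{eq:c-bounds}, the function $au-cv$ has the value $(s-2c)/3\ge0$ at $q=0$. For $0\le q<1$ its derivative exceeds $-B$, where
\[
 B=c\Bigl(1+\frac\pi4\Bigr)-a\Bigl(1-\frac\pi4\Bigr)
  =\frac{\pi c}2-\Bigl(1-\frac\pi4\Bigr)s.
\]
If $B\le0$, we obtain the same contradiction. Thus, using \eqref{eq:c-bounds} again,
\begin{equation}\label{eq:B}
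 0<B\le\Bigl(\frac\pi2-1\Bigr)\min(s,1).
\end{equation}

Put $C=B+(s-2c)/3$. The function $au-cv-C+B(1+q)$ vanishes at $q=0$ and increases on $[0,1]$. Since $(1+q)\sin2x=2\tan x$, it follows that
\[
 \Phi(\chi)\ge C\,\Phi(\sin2x)-2B\,\Phi(\tan x).
\]
We also have $\Phi(\tan x\sec^2x)\ge0$ and $1-4b^2>0$. Substitution of \eqref{eq:sin-lower} and \eqref{eq:eval2} yields
\[
 \Bigl(1-\frac{Bsh^2}{2\lambda}\Bigr)\Phi(\chi)
 \ge\frac1h\Bigl(\frac CM\sin^2X+2B\log\cos X\Bigr)-2B\mu(\tan X+sX).
\]
Because $Bh\le1$ and $\Phi(\chi)\le0$, the left-hand side is at most the last term of \eqref{eq:eval0}. From $X\le\theta/4\le\pi/4$ we get
\[
 -\log\cos X\le(\log2)\sin^2X,\qquad
 \frac{\sin^2X}h\le\frac\theta\pi,\qquad \tan X\le\frac\theta\pi.
\]
With $D=\max(0,\,2B\log2-C/M)$, we conclude from \eqref{eq:B} that
\begin{equation}\label{eq:final}
 \frac\pi\theta\cdot\frac{z(\theta)}{y(\theta)}
 \ge\mu\Bigl(\pi s-B\Bigl(2+\frac{\pi s}2\Bigr)\Bigr)-D
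 \ge1.1\,s\mu-D.
\end{equation}
Here we used $\pi-(\frac\pi2-1)(2+\frac\pi2)>1.1$.

If $s\le1$, then $M\le1$, and \eqref{eq:c-bounds} gives
\[
 2B\log2-\frac CM\le(2\log2-1)B-\frac{s-2c}3
 \le1.28\,c-0.41\,s\le0.23\,s^2.
\]
By \eqref{eq:mu}, $1.1\,s\mu\ge0.275\,s^2>D$, as $s\ge2c>0$.

If $s>1$, then $B>0$ forces $s<4$, and $M\le1+(s^2-1)/(16+8s)<4/3$. Since $C\ge B$ and $B\le\pi c/2$,
\[
 D\le\Bigl(2\log2-\frac34\Bigr)\frac{\pi c}2<1.1\,c.
\]
Now \eqref{eq:mu} gives $s\mu\ge(1+2c)/4\ge c$. In both cases \eqref{eq:final} is positive, which completes the proof.
\end{proof}

\begin{corollary}[The two spherical families]\label{cor:families}
The inequality \eqref{eq:values} holds for all $n\ge1$ and $0<\theta<\pi$
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for $\beta=\alpha$ if and only if $\alpha>-1/2$;
\item for $\beta=\alpha-1$ if and only if $\alpha\ge(\sqrt{17}-3)/4$.
\end{enumerate}
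\end{corollary}
\begin{proof}
In the first case $s=2\alpha+1$ and $\Delta=s(s+3)$. In the second, $s=2\alpha>0$ and $\Delta=2(2\alpha^2+3\alpha-1)$. Apply Theorem~\ref{thm:long}.
\end{proof}

\section{Further directions}
Theorems~\ref{thm:short} and~\ref{thm:zeros} cover all Jacobi parameters. There is an obstruction to the same generality in Theorem~\ref{thm:long}.

\begin{proposition}[Failure of the degree-one criterion]\label{prop:failure}
For $(\alpha,\beta)=(0,2)$, the inequality \eqref{eq:values} holds on $(0,\pi)$ for $n=1$, but not for $n=2$.
\end{proposition}
\begin{proof}
Here $s=3$ and $\Delta=22$, so $y_1<y_2$ on $(0,\pi)$ by \eqref{eq:first}. Formula \eqref{eq:y} gives
\[
 y_2(\pi)=1-5+\frac{15}4=-\frac14,\qquad
 y_3(\pi)=1-\frac92+\frac{63}{16}-\frac78=-\frac7{16}.
\]
Hence $y_2>y_3$ near $\pi$.
\end{proof}

Two questions remain.
\begin{enumerate}[label=(\arabic*)]
\item For $\beta>\alpha\ge-1/2$, do the cases $n=1$ and $n=2$ together imply \eqref{eq:values} on $(0,\pi)$ for every $n$? In this range $y_n$ can pass its first minimum before $\pi$, so Lemma~\ref{lem:slope} is not available.
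\item Can the evaluations in Lemma~\ref{lem:evaluations} be adapted to all the zeros, as considered in~\cite{G2009,LR}? The kernel then has several sign changes, and \eqref{eq:crossing} would have to be replaced.
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{G2008}
W.~Gautschi, On a conjectured inequality for the largest zero of Jacobi polynomials, \emph{Numer. Algorithms} \textbf{49} (2008), 195--198.

\bibitem{G2009}
W.~Gautschi, On conjectured inequalities for zeros of Jacobi polynomials, \emph{Numer. Algorithms} \textbf{50} (2009), 93--96.

\bibitem{GL}
W.~Gautschi and P.~Leopardi, Conjectured inequalities for Jacobi polynomials and their largest zeros, \emph{Numer. Algorithms} \textbf{45} (2007), 217--230.

\bibitem{Karlin}
S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{Koumandos}
S.~Koumandos, On a conjectured inequality of Gautschi and Leopardi for Jacobi polynomials, \emph{Numer. Algorithms} \textbf{44} (2007), 249--253.

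\bibitem{LR}
Y.~C. Lun and F.~R. Rafaeli, Inequalities for zeros of Jacobi polynomials via Sturm's theorem: Gautschi's conjectures, \emph{Numer. Algorithms} \textbf{67} (2014), 549--563.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Szasz}
O.~Sz\'asz, On the relative extrema of ultraspherical polynomials, \emph{Boll. Un. Mat. Ital.} (3) \textbf{5} (1950), 125--127.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}
\end{document}
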